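\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fr}{\mathbf{e}}
\newcommand{\Diff}{\mathrm{Diff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\sc Power-law Inflation and its Data at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Einstein equations coupled to a scalar field with exponential potential, for every exponent that gives accelerated expansion, on any closed manifold of dimension at least three. The solutions with power-law behavior at late times form an open set and have asymptotic expansions to all orders. Their moduli space is homeomorphic to the space of pairs of a Riemannian metric and a divergence-free symmetric tensor, modulo diffeomorphisms. In four spacetime dimensions a smooth conformal boundary is stable exactly for the discrete exponents of Heinzle and Rendall. For all other exponents it is absent on an open dense set. The classification also holds for ekpyrotic singularities.
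\end{abstract}

\begin{center}
Keywords: power-law inflation, asymptotic data, conformal infinity
\end{center}

\section{Introduction}\label{intro}

In a universe with accelerated expansion, inhomogeneities become invisible to each observer but do not disappear. They freeze, and leave an imprint at future infinity. A stability theorem says that this behavior survives perturbation. A complete description must also say which imprints occur and whether the imprint determines the spacetime. For the vacuum equations with a positive cosmological constant these questions were answered by Friedrich~\cite{F}, and in higher dimensions in~\cite{An,RS,Hi,Ci}.

For a scalar field with exponential potential, Heinzle and Rendall~\cite{HR} proved stability of the homogeneous isotropic model, expansions to all orders, and solvability from data at infinity. They lift the problem to a vacuum problem in even dimensions, which is possible only for a discrete set of exponents. Ringstr\"om~\cite{R1} then proved stability for the whole accelerating range, in all dimensions and in a spatially localized form. Bernhardt~\cite{Be} has since treated part of the decelerating range. These two works give the leading behavior with error estimates. They do not give the full expansion or a parametrization by data at infinity. Outside the discrete set, these have to our knowledge been available only as formal series~\cite{MSS}, \cite[App.~B]{HR}. Here we establish both for all accelerating exponents, with no smallness condition on the data at infinity.

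Let $\Sigma$ be a closed connected manifold of dimension $n\geq3$. All fields are smooth. On a spacetime of dimension $n+1$ consider
\begin{equation}\label{Esf}
\tilde R_{\mu\nu}=\nabla_\mu\varphi\nabla_\nu\varphi+\tfrac{2}{n-1}V(\varphi)\,\tilde g_{\mu\nu}\,,\qquad
\tilde\Box\varphi=V'(\varphi)\,,\qquad V(\varphi)=V_0e^{-\lambda\varphi}\,.
\end{equation}
Power-law inflation is the range $V_0>0$, $0<\lambda<2/\sqrt{n-1}$. We parametrize it by a real number $d>0$:
\begin{equation}\label{param}
\lambda^2=\frac{4d}{(n-1)(n-1+d)}\,,\qquad N=n+d\,,\qquad a=\frac{d}{n-1}\,.
\end{equation}
The case treated in~\cite{HR} is $n=3$ with $d$ an even integer. After adding a constant to $\varphi$ we may assume $V_0=N(N-1)/2$. Define $g$ and $\psi$ by
\begin{equation}\label{conf}
\tilde g=e^{2a\psi}g\,,\qquad \varphi=(2a/\lambda)\,\psi\,.
\end{equation}
The homogeneous isotropic model on $T^n$ is then $g=-\dd t^2+e^{2t}\delta_{ij}\dd x^i\dd x^j$, $\psi=t$.

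For a $t$-dependent tensor field on $\Sigma$, the symbol $O(e^{-\eta t})$ always means that the field and each of its derivatives in $t$ and $x$ are bounded by a constant times $e^{-\eta t}$. We write $O(e^{-\infty t})$ if this holds for all $\eta$. A \emph{power-law end} is a solution on $[T,\infty)\times\Sigma$ such that
\begin{equation}\label{end}
g_{00}+1\,,\quad e^{-t}g_{0i}\,,\quad e^{-2t}g_{ij}-h^\infty_{ij}\,,\quad \psi-t-\chi^\infty\quad\text{are}\quad O(e^{-\eta t})
\end{equation}
for some $\eta>0$, some Riemannian metric $h^\infty$ and some function $\chi^\infty$ on $\Sigma$.

Cauchy data are always assumed to satisfy the constraints. Let $\mathcal D$ be the set of Cauchy data on $\Sigma$ in whose maximal development the future of some spacelike Cauchy hypersurface is a power-law end. Let
\[
\mathcal A=\{(A,B)\;:\;A\text{ a Riemannian metric on }\Sigma,\ B\text{ a symmetric 2-tensor},\ \dv_AB=0\}\,.
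\]
Both sets carry the $C^\infty$ topology. A tensor is \emph{natural} in $A$ if it is given in every chart by the same polynomial in $A$, $A^{-1}$ and the derivatives of $A$.

\begin{theorem}\label{T1}
Let $d>0$ be real and let $s>n/2+1$ be an integer. Then $\mathcal D$ is open among smooth Cauchy data in the $H^{s+1}\times H^s$ topology. The development of any element of $\mathcal D$ is future causally geodesically complete. At late times it has coordinates, unique up to a diffeomorphism of $\Sigma$, in which
\begin{gather}
g=-\dd t^2+e^{2t}h_{ij}\,\dd x^i\dd x^j\,,\qquad \psi=t+\chi\,,\label{gauss}\\
h\sim A+\sum_{m\in\mathcal M}h_{(m)}e^{-mt}\,,\qquad \chi\sim\sum_{m\in\mathcal M}\chi_{(m)}e^{-mt}\,,\label{series}
\end{gather}
where $\mathcal M=\{2i+Nj: i,j\in\mathbb N_0\}\setminus\{0\}$. The expansions can be differentiated term by term. Their coefficients are independent of $t$ unless $N$ is an even integer, in which case they are polynomials in $t$ of degree at most $m/N$. Moreover
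\begin{equation}\label{hN}
h_{(N)}=B+\mathcal T[A]+t\,\mathcal O[A]\qquad\text{with}\qquad (A,B)\in\mathcal A\,.
\end{equation}
Here $\mathcal T$ and $\mathcal O$ are natural tensors, which vanish unless $N$ is an even integer. All coefficients are determined recursively by $(A,B)$.
\end{theorem}

We call $(A,B)$ the \emph{asymptotic data}. The homogeneous model has data $(\delta,0)$, so the theorem applies to all its small perturbations. In terms of $\tilde t=e^{at}/a$ the physical metric is
\[
\tilde g=e^{2a\chi}\bigl(-\dd\tilde t^{\,2}+(a\tilde t\,)^{2+2/a}h_{ij}\dd x^i\dd x^j\bigr)\,.
\]
Thus~\eqref{series} is an expansion in the powers $\tilde t^{-m/a}$, and powers of $t$ correspond to logarithms of $\tilde t$.

\begin{theorem}\label{T2}
Let $d>0$ be real. Every $(A,B)\in\mathcal A$ occurs as the asymptotic data of exactly one maximal development, up to isometry. The map $\mathcal S:\mathcal D\to\mathcal A/\Diff(\Sigma)$ is continuous and open, and it induces a homeomorphism
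\[
\mathcal D/\!\sim\;\;\longrightarrow\;\mathcal A/\Diff(\Sigma)\,.
\]
Here two sets of Cauchy data are equivalent if their maximal developments are related by an isometry preserving $\varphi$ and the time orientation.
\end{theorem}

Following~\cite{HR}, we call a solution \emph{asymptotically simple} if the future of a Cauchy hypersurface can be compactified by a boundary $\mathscr I^+$, with defining function $\Omega$, such that $\Omega^2g$ extends as a smooth Lorentzian metric and $\psi+\log\Omega$ extends as a smooth function.

\begin{theorem}\label{T3}
If $N$ is an odd integer, the development of every element of $\mathcal D$ is asymptotically simple. If $N$ is an even integer, it is asymptotically simple if and only if $\mathcal O[A]=0$. If $N$ is not an integer, it is asymptotically simple if and only if $B=0$. In the last two cases the data with asymptotically simple development form a closed nowhere dense subset of $\mathcal D$.
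\end{theorem}

For $n=3$ the exponents of~\cite{HR} are therefore the only ones for which asymptotic simplicity is stable. Heinzle and Rendall observed formally that logarithms can be unavoidable only for odd $d$. Theorem~\ref{T3} shows that for every odd $d$ they generically occur and obstruct smoothness in all coordinates.

Several ideas in the proofs come from earlier work. The variables~\eqref{conf} and the form~\eqref{series} for real $d$ appear in~\cite[App.~B]{HR}. Continuation in the number of extra dimensions is also used in holography~\cite{KS}. The formal theory goes back to Fefferman and Graham~\cite{FG}, and its weighted version, with an obstruction tensor, is due to Case and Khaitan~\cite{CK}. Our energy estimate uses a parallel frame and cancels top order terms by the constraints, as Fournodavlos and Smulevici~\cite{FS} do for a local vacuum problem. Formal solutions are corrected to true ones by the method of Hintz~\cite{Hi}. We add two main ingredients. One is a decaying energy in Gaussian gauge that needs no background solution and works for all $N>0$. The other is an argument that reduces the constraints at infinity to $\dv_AB=0$ even when there are logarithms.

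Section~\ref{red} rewrites the equations and Section~\ref{ser} treats the series. The three theorems are proved in Sections~\ref{fwd}, \ref{bwd} and~\ref{simple}. Appendix~\ref{appA} constructs the coordinates, and Appendix~\ref{appB} extends the results to steep negative potentials.

\section{Reduction}\label{red}

With covariant derivatives referring to $g$, put
\[
E_{\mu\nu}=R_{\mu\nu}-d\,(\nabla_\mu\nabla_\nu\psi+\nabla_\mu\psi\nabla_\nu\psi)-Ng_{\mu\nu}\,,\qquad
F=-\Box\psi-d\,|\nabla\psi|^2-N\,.
\]
The conformal transformation laws, together with $(2a/\lambda)^2=d(1+a)=a(N-1)$, give
\[
\tilde R_{\mu\nu}-\nabla_\mu\varphi\nabla_\nu\varphi-\tfrac2{n-1}V\tilde g_{\mu\nu}=E_{\mu\nu}+aFg_{\mu\nu}\,,\qquad
\tilde\Box\varphi-V'=-(2a/\lambda)\,e^{-2a\psi}F\,.
\]
Hence~\eqref{Esf} is equivalent to $E=0$, $F=0$. For arbitrary $(g,\psi)$ we have
\begin{equation}\label{bianchi}
\nabla^\mu E_{\mu\nu}+d\,E_{\mu\nu}\nabla^\mu\psi-d\,F\,\nabla_\nu\psi=\tfrac12\nabla_\nu(\tr_gE+d\,F)\,.
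\end{equation}
Indeed, by the contracted Bianchi identity both sides equal $\frac12\nabla_\nu\bigl(R-2d\,\Box\psi-(d+d^2)|\nabla\psi|^2\bigr)$.

Now let $(g,\psi)$ have the Gaussian form~\eqref{gauss}. A dot denotes $\partial_t$, and $\nabla_i$, $\Delta$ refer to $h$. Set
\begin{gather*}
k^i{}_j=\tfrac12h^{il}\dot h_{lj}\,,\qquad \ell=\dot\chi\,,\qquad \theta=\tr k+d\,\ell\,,\\
P_{ij}=R_{ij}[h]-d\,(\nabla_i\nabla_j\chi+\nabla_i\chi\nabla_j\chi)\,,\qquad \rho=-\Delta\chi-d\,|\nabla\chi|_h^2\,.
\end{gather*}
The Gauss, Codazzi and Riccati equations yield
\begin{subequations}\label{adm}
\begin{align}
E^i{}_j&=\dot k^i{}_j+(N+\theta)k^i{}_j+\theta\delta^i_j+e^{-2t}h^{il}P_{lj}\,,\\
F&=\dot\ell+(N+\theta)\ell+\theta+e^{-2t}\rho\,,\\
E_{00}&=-\dot\theta-2\theta-|k|^2-d\,\ell^2\,,\label{ray}\\
E_{0j}&=\nabla_ik^i{}_j-\nabla_j\theta+d\,(k^i{}_j-\ell\delta^i_j)\nabla_i\chi=:\mathcal J_j\,.
\end{align}
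\end{subequations}
It follows that $E_{00}+E^i{}_i+d\,F=2(N-1)\mathcal H$, where
\begin{equation}\label{ham}
\mathcal H=\theta+Q\,,\qquad 2(N-1)Q=\theta^2-|k|^2-d\,\ell^2+e^{-2t}(h^{ij}P_{ij}+d\,\rho)\,.
\end{equation}
So the field equations are equivalent to the constraints $\mathcal H=0$, $\mathcal J=0$ together with the evolution equations $E^i{}_j=\mathcal H\delta^i_j$, $F=\mathcal H$. The latter read
\begin{equation}\label{evol}
\begin{aligned}
\ddot h+N\dot h&=\dot hh^{-1}\dot h-\theta\dot h+2Qh-2e^{-2t}P\,,\\
\ddot\chi+N\dot\chi&=-\theta\dot\chi+Q-e^{-2t}\rho\,.
\end{aligned}
\end{equation}
For $y=(h,\chi)$ they have the form
\begin{equation}\label{schem}
\ddot y+N\dot y=\mathcal Q(y)(\dot y,\dot y)+e^{-2t}\mathcal P[y]\,,
\end{equation}
where $\mathcal Q(y)$ is bilinear and every term of $\mathcal P$ contains exactly two spatial derivatives.

Suppose that only~\eqref{evol} holds. Then $E_{00}=(N-2)\mathcal H$ and $\tr_gE+d\,F=2\mathcal H$. The tensor $\mathcal G=E-\mathcal Hg$ has components $\mathcal G_{00}=(N-1)\mathcal H$, $\mathcal G_{0j}=\mathcal J_j$, $\mathcal G_{ij}=0$, and~\eqref{bianchi} becomes $\nabla^\mu(e^{d\psi}\mathcal G_{\mu\nu})=0$. With $w=e^{Nt+d\chi}\sqrt{\det h}$ this says
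\begin{equation}\label{prop}
\partial_t(w\mathcal J_j)=0\,,\qquad (N-1)\,\partial_t(w\mathcal H)=e^{-2t}\partial_i(h^{ij}w\mathcal J_j)\,.
\end{equation}

\section{Asymptotic series}\label{ser}

A formal series is an expression $y=(A,0)+\sum_{m\in\mathcal M}y_{(m)}e^{-mt}$ whose coefficients are polynomials in $t$. The set $\mathcal M$ is closed under addition and has finitely many elements below any bound. Hence the operations in Section~\ref{red} make sense for formal series, and the identities derived there remain valid.

\begin{proposition}\label{formal}
For each metric $A$, symmetric tensor $\beta$ and function $b$, there is exactly one formal solution of~\eqref{evol} with $y_{(N)}|_{t=0}=(\beta,b)$. Its coefficients depend on $t$ as stated in Theorem~\ref{T1}, and
\begin{equation}\label{yN}
h_{(N)}=\beta+t\,\mathcal O[A]\,,\qquad \chi_{(N)}=b-\frac{t}{2d}\tr_A\mathcal O[A]\,.
\end{equation}
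It satisfies the constraints if and only if
\begin{equation}\label{con}
\tr_A\beta+2d\,b=\sigma[A]\,,\qquad \dv_A(\beta-\mathcal T[A])=0\,.
\end{equation}
The tensors $\mathcal O$, $\sigma$, $\mathcal T$ are natural. They vanish if $A$ is flat or $N$ is not an even integer.
\end{proposition}

\begin{proof}
At order $m$, Eq.~\eqref{schem} reads
\[
(\partial_t-m)(\partial_t+N-m)\,y_{(m)}=r_{(m)}\,,
\]
where $r_{(m)}$ involves only coefficients of order at most $m-\min(2,N)$. For $m\neq N$ the operator on the left is invertible on polynomials and preserves their degree. The coefficients with $m<N$ are therefore independent of $t$ and natural in $A$, and so is $r_{(N)}$. At $m=N$ the polynomial solutions are
\[
y_{(N)}=(\beta,b)-t\,r_{(N)}/N\,.
\]
This defines $\mathcal O$. The bound $\deg y_{(m)}\le m/N$ follows by induction, and if $r_{(N)}=0$ no power of $t$ appears at any order. If $N\notin2\mathbb N$ then $r_{(N)}=0$, because all orders below $N$ are even.

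By the first equation of~\eqref{prop}, $w\mathcal J$ is independent of $t$. Hence $\mathcal J$ begins at order $N$ and $w\mathcal J=\sqrt{\det A}\,\mathcal J_{(N)}$. By the second equation, $\mathcal H$ also begins at order $N$, and $\mathcal H_{(N)}$ is independent of $t$. In view of~\eqref{ham}, this gives the formula for $\chi_{(N)}$. The same two equations show that $\mathcal H$ and $\mathcal J$ vanish to all orders if and only if $\mathcal H_{(N)}=0$ and $\mathcal J_{(N)}=0$.

First take $\beta=0$, $b=0$. Then all coefficients are natural, and we define $\sigma$ by $\mathcal H_{(N)}=\frac N2\sigma[A]$. We claim that $\mathcal J_{(N)}=\frac N2\dv_A\tau[A]$ for a natural symmetric tensor $\tau$. For any vector field $X$ on $\Sigma$, integration by parts gives
\[
\int_\Sigma\mathcal J_{(N)j}X^j\sqrt{\det A}=\int_\Sigma w\,\mathcal J_jX^j
=\int_\Sigma w\Bigl[\tfrac12(\theta h^{ij}-k^{ij})(\mathcal L_Xh)_{ij}+d\,(\theta-\ell)\,\mathcal L_X\chi\Bigr],
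\]
with indices raised by $h$. The constant term of the series on the right is a finite sum of integrals $\int\langle\Phi[A],\mathcal L_X\Psi[A]\rangle\sqrt{\det A}$ with natural tensors $\Phi$, $\Psi$. Naturality implies $\mathcal L_X\Psi[A]=\Psi'(\mathcal L_XA)$, where the differential operator $\Psi'$ is the linearization of $\Psi$ at $A$. Taking formal adjoints, we get $\mathcal J_{(N)}=-2\dv_A\sum\Psi'^{*}\Phi$. This proves the claim and defines $\tau$.

If $N\notin2\mathbb N$, this particular series has only even orders, so $\sigma=0$ and $\tau=0$. If $A$ is flat, the series is just $(A,0)$, so $\mathcal O$, $\sigma$ and $\tau$ vanish.

General $(\beta,b)$ enter at order $N$ only through the linear terms of $\mathcal H$ and $\mathcal J$. Thus
\begin{align*}
\mathcal H_{(N)}&=-\tfrac N2\bigl(\tr_A\beta+2d\,b-\sigma\bigr)\,,\\
\mathcal J_{(N)}&=-\tfrac N2\dv_A\bigl(\beta-(\tr_A\beta+2d\,b)A-\tau\bigr)\,.
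\end{align*}
This gives~\eqref{con} with $\mathcal T=\sigma A+\tau$.
\end{proof}

Since $d\ne0$, the first condition in~\eqref{con} just determines $b$. Setting $B=\beta-\mathcal T[A]$, we see that formal solutions of the full equations correspond bijectively to elements of $\mathcal A$.

By Borel's lemma, cutting off the terms of a formal series at sufficiently late times produces a smooth $\bar y$ with this series as its expansion. We call $\bar y$ a \emph{sum} of the series. If the series solves an equation of Section~\ref{red} formally, $\bar y$ solves it up to $O(e^{-\infty t})$. For a family of series in which each coefficient is bounded in $C^\infty$, the same cutoffs can be used throughout, and the bounds are uniform.

We say that an end is in \emph{normal form} if it has the form~\eqref{gauss} with $h-A$ and $\chi$ of class $O(e^{-\eta t})$ for some $\eta>0$. Lemma~\ref{NF} in Appendix~\ref{appA} brings every power-law end to this form.

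\begin{proposition}\label{expand}
An end in normal form is asymptotic to one of the series of Proposition~\ref{formal}, and this series satisfies~\eqref{con}.
\end{proposition}

\begin{proof}
Decrease $\eta$ so that $\eta<\min(2,N)$ and $N/\eta\notin\mathbb N$. Let $\bar y$ be a sum of the series with $\beta=0$, $b=0$, and put $z=y-\bar y=O(e^{-\eta t})$. Suppose $z=O(e^{-rt})$, where $r$ is a positive integer multiple of $\eta$. Since $\dot y$ and $\dot{\bar y}$ are $O(e^{-\eta t})$, Eq.~\eqref{schem} gives $\ddot z+N\dot z=O(e^{-(r+\eta)t})$. Integrating, and using $z\to0$, we obtain
\[
z=z_0\,e^{-Nt}+O(e^{-(r+\eta)t})
\]
with $z_0$ smooth and independent of $t$.

If $r+\eta<N$, the first term is absorbed in the remainder. If $r>N$, then $z_0=0$. There is at most one other step, with $r<N<r+\eta$. At that step we replace $(\beta,b)$ by $z_0$. By the recursion this changes $\bar y$ by $z_0e^{-Nt}+O(e^{-(N+\eta)t})$. In each case $r$ has been improved to $r+\eta$, so finally $z=O(e^{-\infty t})$. The series satisfies the constraints because $y$ does.
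\end{proof}

\section{Evolution of Cauchy data}\label{fwd}

We use local existence and uniqueness for~\eqref{Esf}, the existence of maximal developments, and Cauchy stability~\cite{R2,R3}. The last is needed in the following form~\cite[Ch.~15]{R2}.

\begin{quote}
Let $S_0$, $S_1$ be disjoint compact spacelike Cauchy hypersurfaces of a solution, and let $s>n/2+1$. Suppose a sequence of smooth Cauchy data converges in $H^{s+1}\times H^s$ to the data on $S_0$. Then all but finitely many of their developments contain spacelike Cauchy hypersurfaces whose data converge in the same norm to the data on $S_1$.
\end{quote}

The reference states this for two leaves of a spacelike foliation. Such a foliation always exists: by~\cite{BS} there are temporal functions $\tau_i$ vanishing on $S_i$, and $\tau_0/(\tau_0-\tau_1)$ has timelike gradient near the region between them. The corresponding statement in $C^\infty$ follows by a diagonal argument.

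Consider a solution of the form~\eqref{gauss}, and write $\gamma=e^{2t}h$. Fix any Riemannian metric $\mathring h$ on $\Sigma$, with connection $D$. Choose a bundle isometry $\fr:(T\Sigma,\mathring h)\to(T\Sigma,\gamma)$ at one time and propagate it by $\dot\fr=-(1+k)\fr$. It then remains an isometry.

Capital indices refer to an $\mathring h$-orthonormal basis $\epsilon_I$ and are summed when repeated. All formulas are tensorial, so no global basis is needed. Put $\fr_I=\fr(\epsilon_I)$ and $D_I=\fr_I^iD_i$, and define
\[
k_{IJ}=\gamma(k\fr_I,\fr_J)\,,\qquad p_I=D_I\chi\,,\qquad
\omega_{IJL}=\mathring h\bigl(\fr^{-1}\nabla_{\fr_I}\fr_J-D_I\epsilon_J,\ \epsilon_L\bigr)\,,
\]
where $\nabla$ is the connection of $\gamma$. Since $\omega$ is the difference of two metric connections, $\omega_{IJL}=-\omega_{ILJ}$. Let
\[
U=(\fr,\omega,p,k,\ell,\theta)\,,\qquad W_J=\omega_{LJL}+d\,p_J\,.
\]
We write $q$ for any expression that is quadratic in $U$, contains no derivatives of $U$, and has smooth coefficients independent of $t$.

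The structure equations show that the Ricci tensor of $\gamma$ has frame components $D_L\omega_{IJL}-D_I\omega_{LJL}+q$. The curvature of $\mathring h$ appears multiplied by two factors of $\fr$ and is thus part of $q$. Hence
\[
P(\fr_I,\fr_J)=D_L\omega_{IJL}-D_IW_J+q\,,\qquad e^{-2t}\rho=-D_Ip_I+q\,,
\]
and $e^{-2t}(h^{ij}P_{ij}+d\,\rho)=-2D_JW_J+q$. The variation formula for the Levi-Civita connection gives, for a time-independent vector $X$,
\[
\partial_t\,\gamma(\nabla_X\fr_J,\fr_L)=\gamma\bigl((\nabla_{\fr_J}k)X,\fr_L\bigr)-\gamma\bigl((\nabla_{\fr_L}k)X,\fr_J\bigr)\,.
\]
Together with~\eqref{adm} and~\eqref{ham}, these formulas yield the evolution equations
\begin{subequations}\label{frame}
\begin{equation}\label{frameev}
\begin{aligned}
\dot\fr&=-\fr+q\,,&\qquad \dot\omega_{IJL}&=-\omega_{IJL}+D_Jk_{IL}-D_Lk_{IJ}+q\,,\\
\dot\theta&=-2\theta+q\,,& \dot k_{IJ}&=-Nk_{IJ}-\theta\delta_{IJ}-D_L\omega_{IJL}+D_IW_J+q\,,\\
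\dot p_I&=-p_I+D_I\ell+q\,,& \dot\ell&=-N\ell-\theta+D_Ip_I+q\,,
\end{aligned}
\end{equation}
and the constraints
\begin{equation}\label{framecon}
D_Ik_{IJ}=D_J\theta+q\,,\qquad D_JW_J=(N-1)\theta+q\,.
\end{equation}
\end{subequations}
We use this system only to estimate solutions that are already known to exist. Norms and integrals refer to $\mathring h$. For a constant $\Lambda>0$ let
\[
\mathcal E[U]=\frac12\int_\Sigma|\fr|^2+\tfrac12|\omega|^2+|p|^2+|k|^2+\ell^2+\Lambda\theta^2\,.
\]

\begin{lemma}\label{energy}
Let $\nu=\min(1,N/2)$, and let $\Lambda$ be large, depending on $n$ and $N$. Regard the field $\fr$ in $D_I$ as a given coefficient. Let $u$ have the same symmetries as $U$, possibly with additional tensor indices. Suppose $u$ satisfies~\eqref{frame} with the terms $q$ replaced by arbitrary sources $f$. Then $\mathcal E=\mathcal E[u]$ obeys
\begin{align}
\dot{\mathcal E}&\le(-2\nu+C\|\fr\|_{C^1})\,\mathcal E+C\|f\|_{L^2}\,\mathcal E^{1/2}\,,\label{up}\\
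|\dot{\mathcal E}|&\le C(1+\|\fr\|_{C^1})\,\mathcal E+C\|f\|_{L^2}\,\mathcal E^{1/2}\,.\label{both}
\end{align}
\end{lemma}

\begin{proof}
We keep the same letters for the components of $u$. By the antisymmetry of $\omega$, the terms with spatial derivatives in the integrand of $\dot{\mathcal E}$ are
\[
-D_L(k_{IJ}\omega_{IJL})+D_I(\ell p_I)+k_{IJ}D_IW_J\,.
\]
Applying the two constraints~\eqref{framecon} in turn, we find that up to terms bounded by $C|f||u|$,
\[
k_{IJ}D_IW_J=D_I(k_{IJ}W_J)-W_JD_J\theta=D_I(k_{IJ}W_J-\theta W_I)+(N-1)\theta^2\,.
\]
Since $\int D_IY_I=-\int(D_i\fr^i_I)Y_I$, the divergences contribute at most $C\|\fr\|_{C^1}\mathcal E$ in absolute value. Apart from the sources, what remains is the integral of
\[
-|\fr|^2-\tfrac12|\omega|^2-|p|^2-N|k|^2-N\ell^2-\theta(\tr k+\ell)+(N-1-2\Lambda)\theta^2\,.
\]
This proves~\eqref{both}. Moreover $|\theta(\tr k+\ell)|\le\frac N2(|k|^2+\ell^2)+\frac{n+1}{2N}\theta^2$. So the last integral is at most $-2\nu\mathcal E$ if $\Lambda\geq N+\frac{n+1}{2N}$, which proves~\eqref{up}.
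\end{proof}

To any Cauchy data we associate $U$ by taking $\fr=(\mathring h^{-1}\gamma)^{-1/2}$. Then $U$ does not depend on the origin of $t$, and $U\in H^s$ depends continuously on the data in $H^{s+1}\times H^s$.

\begin{proposition}\label{global}
Let $s>n/2+1$. There is $\varepsilon>0$, depending only on $\Sigma$, $\mathring h$, $d$ and $s$, with the following property. If $\|U\|_{H^s}<\varepsilon$ on the initial hypersurface, then its future in the maximal development is a power-law end of the form~\eqref{gauss}. The constants in~\eqref{end} are uniform along any $C^\infty$-convergent sequence of such data.
\end{proposition}

\begin{proof}
Let $[0,T_*)$ be the maximal interval on which there is a solution of the form~\eqref{gauss} with the given data. Local existence and Gaussian coordinates for $g$ show that $T_*>0$.

Apply $D^j$, $j\le r$, to~\eqref{frame}. The sources are then $D^jq$ and the commutators $[D^j,\fr^i_ID_i]U$. As $\fr$ is a component of $U$, the Moser inequalities bound both in $L^2$ by $C_r\|U\|_{C^1}\|U\|_{H^r}$. By~\eqref{up}, the energy $\mathcal E_r=\sum_{j\le r}\mathcal E[D^jU]$ satisfies
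\[
\dot{\mathcal E}_r\le(-2\nu+C_r\|U\|_{C^1})\,\mathcal E_r\qquad\text{for all }r\geq s\,.
\]
For $r=s$ we have $\|U\|_{C^1}\le C\mathcal E_s^{1/2}$. If $\varepsilon$ is small, a continuity argument gives $\mathcal E_s(t)\le\mathcal E_s(0)e^{-\nu t}$. Hence $\int\|U\|_{C^1}\dd t$ is bounded, and
\begin{equation}\label{decay}
\|U(t)\|_{H^r}\le C_r\|U(0)\|_{H^r}\,e^{-\nu t}\qquad\text{for all }r\geq s\,.
\end{equation}
The time derivatives of $U$ decay at the same rate by~\eqref{frameev}.

The $h$-orthonormal frame $\hat\fr=e^t\fr$ satisfies $\partial_t\hat\fr_I=-k_{IJ}\hat\fr_J$, and $\dot\chi=\ell$. So $h$, $h^{-1}$ and $\chi$ are bounded with all derivatives on $[0,T_*)$. If $T_*$ were finite, the solution would extend smoothly to $t=T_*$, and local existence would continue it. Thus $T_*=\infty$. Integrating the same two equations gives~\eqref{end} with $\eta=\nu$, and uniformity follows from~\eqref{decay}.

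In the maximal development, a future causal curve from the initial hypersurface could leave this region only by reaching $t=\infty$. Then $\psi$ would be unbounded on a compact segment, which is impossible. So the region is the whole future.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The statements about coordinates and expansions follow from Lemma~\ref{NF} and Propositions~\ref{formal} and~\ref{expand}.

On the slice $t=T$ of an end in normal form, $\fr$, $\omega$ and $p$ are $O(e^{-T})$, while $k$, $\ell$ and $\theta$ are $O(e^{-\eta T})$. So $\|U\|_{H^s}<\varepsilon/2$ there if $T$ is large. By Cauchy stability, the development of any sufficiently close data has a Cauchy hypersurface with $\|U\|_{H^s}<\varepsilon$. By Proposition~\ref{global}, $\mathcal D$ is open.

Finally let $c(\varsigma)$ be a future inextendible causal geodesic of $\tilde g$ with $\tilde g(c',c')\in\{0,-1\}$. Along it $t\to\infty$. At late times $\dot\gamma$ is positive definite and $0<\dot\psi<2$, so
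\[
\frac{\dd}{\dd\varsigma}\Bigl(e^{2a\psi}\frac{\dd t}{\dd\varsigma}\Bigr)=-\tfrac12(\mathcal L_{\partial_t}\tilde g)(c',c')\le2a\,.
\]
Two integrations give $e^{2at}\le C(1+\varsigma^2)$. Hence $\varsigma\to\infty$.
\end{proof}

\section{Evolution of asymptotic data}\label{bwd}

\begin{proposition}\label{unique}
Two ends in normal form with the same asymptotic data agree wherever both are defined.
\end{proposition}

\begin{proof}
By Section~\ref{ser} the two solutions differ by $O(e^{-\infty t})$. Take $\mathring h=A$. For each solution, define the frame by solving $\partial_t\hat\fr=-k\hat\fr$ with $\hat\fr\to1$ as $t\to\infty$. The resulting fields satisfy $U-U'=O(e^{-\infty t})$.

Since $U$, $U'$ and $DU'$ are bounded, the difference satisfies the hypotheses of Lemma~\ref{energy} with $|f|\le C|U-U'|$. By~\eqref{both}, its energy obeys $\mathcal E(t)\le e^{C(t_1-t)}\mathcal E(t_1)$ for $t\le t_1$. Letting $t_1\to\infty$ gives $U=U'$. The frame determines $h$, and $\ell$ determines $\chi$.
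\end{proof}

\begin{proposition}\label{exist}
Every $(A,B)\in\mathcal A$ occurs as the asymptotic data of an end in normal form on some interval $[T,\infty)$. Along a convergent sequence in $\mathcal A$, the time $T$ and the remainder bounds in~\eqref{series} can be chosen uniformly.
\end{proposition}

\begin{proof}
Let $(\bar g,\bar\psi)$ be given by~\eqref{gauss} and a sum of the formal solution. Its errors $E$ and $F$ are $O(e^{-\infty t})$. For unknown $(g,\psi)$ put
\[
Z_\nu=g_{\nu\mu}g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})-d\,\nabla_\nu(\psi-\bar\psi)
\]
and consider the reduced equations
\begin{equation}\label{wave}
E_{\mu\nu}=\nabla_{(\mu}Z_{\nu)}\,,\qquad F=0\,.
\end{equation}
The first term of $Z$ is the usual wave gauge term. The second cancels the Hessian of $\psi-\bar\psi$ in $E$. So~\eqref{wave} is a system of wave equations with scalar principal part.

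Let $v$ consist of $\psi-\bar\psi$ and the components of $g-\bar g$ in the frame $(\partial_t,e^{-t}\partial_i)$, regarded as tensors on $\Sigma$. Let $\mathsf D=(\partial_t,e^{-t}D)$. In this frame $\bar g$, its inverse, its connection coefficients and $\nabla\bar\psi$ are all $O(1)$. Hence~\eqref{wave} takes the form
\[
G^{\alpha\beta}(t,x,v)\,\mathsf D_\alpha\mathsf D_\beta v=\mathcal F(t,x,v,\mathsf Dv)\,,\qquad G(t,x,0)=\mathrm{diag}(-1,\bar h^{-1})\,.
\]
For small $(v,\mathsf Dv)$, all derivatives of $G$ and $\mathcal F$ are bounded uniformly in $t$. Also $\mathcal F_0=\mathcal F(t,x,0,0)$ is $O(e^{-\infty t})$.

Write $\|v\|_r=\|v\|_{H^r}+\|\mathsf Dv\|_{H^r}$ and fix $s>n/2+1$. As long as $\|v\|_s$ stays below a fixed small constant $c$, the standard energy estimate and the Moser inequalities give
\begin{equation}\label{back}
\|v(t)\|_r\le C_re^{C_r(t_1-t)}\|v(t_1)\|_r+C_r\int_t^{t_1}e^{C_r(t'-t)}\|\mathcal F_0(t')\|_{H^r}\,\dd t'
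\end{equation}
for all $r\geq s$ and $t\le t_1$. The constants do not depend on $t$ or $t_1$.

Choose $T$ so large that for $r=s$ the second term, with $t_1=\infty$, is below $c/2$ for all $t\geq T$. Solve backward from $v=\dot v=0$ at $t=t_1$. By~\eqref{back} and the continuation criterion, the solution exists on $[T,t_1]$. For each $r$, its norm $\|v\|_r$ decays faster than any exponential, uniformly in $t_1$. The equation gives the same for higher time derivatives. By the Arzel\`a--Ascoli theorem, a sequence with $t_1\to\infty$ converges to a solution $v=O(e^{-\infty t})$ on $[T,\infty)$.

Inserting~\eqref{wave} into~\eqref{bianchi} gives
\[
\Box Z_\nu+R_\nu{}^\mu Z_\mu+2d\,\nabla^\mu\psi\,\nabla_{(\mu}Z_{\nu)}=0\,.
\]
In the frame above this linear equation has bounded coefficients, so $Z$ obeys~\eqref{back} without source. Since $Z=O(e^{-\infty t})$, it vanishes. Thus $E=0$ and $F=0$.

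By Lemma~\ref{NF}(b), passing to normal form changes the fields only by $O(e^{-\infty t})$, so the asymptotic data are $(A,B)$. Each constant depends only on finitely many of the bounds for $(\bar g,\bar\psi)$ and their errors. This gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The map $\mathcal S$ is well defined and constant on equivalence classes by Lemma~\ref{NF}(c). The end constructed in Proposition~\ref{exist} is the whole future of its initial slice, by the last paragraph of the proof of Proposition~\ref{global}. Hence $\mathcal S$ is surjective. Suppose two developments have the same asymptotic data up to a diffeomorphism. By Proposition~\ref{unique} they have the same Cauchy data on a late slice, so they are isometric. The induced map is therefore a bijection. It remains to show that $\mathcal S$ is continuous and open. Since $\mathcal D$ and $\mathcal A$ are metrizable, we may use sequences.

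Let $I_j\to I$ in $\mathcal D$. By Cauchy stability we may replace these by data on later hypersurfaces, with $\|U\|_{H^s}<\varepsilon$. Proposition~\ref{global} gives uniform bounds in~\eqref{end}. The constants in the proofs of Lemma~\ref{NF}(a) and Proposition~\ref{expand} depend only on these bounds and a lower bound for $h^\infty$. So the Gaussian solutions, the coordinate changes and the coefficients $(A_j,\beta_j,b_j)$ are bounded in $C^\infty$ on compact sets, with uniform remainders at infinity.

Every subsequence therefore has a further subsequence along which all of these converge. By uniqueness for the Cauchy problem, the limit of the Gaussian solutions is the one with data $I$. The limiting coordinate change brings it to normal form and tends to the identity of $\Sigma$ at infinity, which determines it by Lemma~\ref{NF}(c). Because the remainders are uniform, the limiting coefficients are those of this normal form. Hence $(A_j,B_j)\to(A,B)$, and $\mathcal S$ is continuous.

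Conversely, let $(A_j,B_j)\to(A,B)$, where $(A,B)$ represents $\mathcal S(I)$. By Proposition~\ref{exist} the corresponding ends exist on a common interval with uniform bounds. Every subsequential limit is an end in normal form with data $(A,B)$, so by Proposition~\ref{unique} the whole sequence converges. In particular the Cauchy data on a fixed late slice converge. Cauchy stability provides $I_j\to I$ such that $(A_j,B_j)$ represents $\mathcal S(I_j)$ for large $j$. Thus $\mathcal S$ is open.
\end{proof}

\section{Asymptotic simplicity}\label{simple}

We first show that a power-law end is asymptotically simple if and only if~\eqref{series} contains only integer powers of $e^{-t}$, with coefficients independent of $t$. If the series has this form, then $h$ and $\chi$ are smooth in $\Omega=e^{-t}$ up to $\Omega=0$, as required.

For the converse we may take $\Omega=e^{-\psi}$ as the defining function. Let $\check g=\Omega^2g$. The equation $F=0$ reads
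\[
N\bigl(1+|\dd\Omega|^2_{\check g}\bigr)=\Omega\,\Box_{\check g}\Omega\,,
\]
so $|\dd\Omega|_{\check g}^2=-1$ on $\mathscr I^+$. As in~\cite{GL}, we seek $\Omega'=e^u\Omega$ with $|\dd\log\Omega'|_g^2=-1$, that is,
\[
2\langle\dd\Omega,\dd u\rangle_{\check g}+\Omega\,|\dd u|^2_{\check g}=-N^{-1}\Box_{\check g}\Omega\,.
\]
This equation is noncharacteristic at $\mathscr I^+$, so near $\mathscr I^+$ it has a smooth solution that vanishes there. Gaussian coordinates for $\Omega'^2g$ based on $\mathscr I^+$, with $t=-\log\Omega'$, give a normal form in which $h$ and $\chi=u$ are smooth in $e^{-t}$. By Lemma~\ref{NF}(c) this is the normal form of Theorem~\ref{T1}, which proves the claim.

\begin{proof}[Proof of Theorem~\ref{T3}]
If $N$ is odd, the series always has the required form. If $N$ is even, it has this form exactly when $\mathcal O[A]=0$, by~\eqref{yN} and the recursion. If $N$ is not an integer, the term $Be^{-Nt}$ must vanish. In that case $b=0$ as well, and only even orders remain.

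These conditions are closed and invariant under diffeomorphisms. Since $\mathcal S$ is continuous and open, it suffices to show that they fail on a dense subset of $\mathcal A$. For noninteger $N$, the pair $(A,0)$ is the limit of $(A,\varepsilon A)$. For even $N$, suppose $\mathcal O[A]=0$. We must perturb $A$ while preserving the constraint on $B$.

By~\eqref{schem} and induction, each monomial of $\mathcal O[A]$ contains exactly $N$ derivatives. Hence the symbol of order $N$ of the linearization $\mathcal O'$ at a point $x$ is the same as for the constant metric $A(x)$ on $\mathbb R^n$. Since $\mathcal O$ vanishes on flat metrics, for $\xi\neq0$ this symbol annihilates the space
\[
G_\xi=\{\xi_iX_j+X_i\xi_j\}\,.
\]

The symbol is not zero. As $n\geq3$, there is a nonzero transverse trace-free plane wave $u_{(0)}$ with wave vector $\xi$. For such a perturbation of a constant metric, Eq.~\eqref{evol} linearizes to $\ddot u+N\dot u=-|\xi|^2e^{-2t}u$, with $\chi$ unperturbed. So $m(m-N)u_{(m)}=-|\xi|^2u_{(m-2)}$ for even $m$ with $0<m<N$, and
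\[
\mathcal O'u_{(0)}=N^{-1}|\xi|^2u_{(N-2)}\neq0\,.
\]

Choose a constant $c$ such that the density $\pi^{ij}=(B^{ij}+cA^{ij})\sqrt{\det A}$ is positive definite. For any metric $A'$, define $B'$ by the same formula with $\pi$ fixed. Then $(A',B')\in\mathcal A$ if and only if
\[
(LA')_l:=2\partial_i(\pi^{ij}A'_{jl})-\pi^{ij}\partial_lA'_{ij}=0\,.
\]
This condition is linear in $A'$. The symbol of $L$ maps $\xi_iX_j+X_i\xi_j$ to $2\pi(\xi,\xi)X$. It is therefore surjective, and its kernel is a complement of $G_\xi$.

It follows that $LL^*$ is elliptic. The orthogonal projection $\Pi$ onto $\ker L$ is then a pseudodifferential operator of order zero, whose principal symbol projects onto that complement. So $\mathcal O'\Pi$ has a nonzero principal symbol, and there is a smooth $u$ with $Lu=0$ and $\mathcal O'u\ne0$. The metrics $A'=A+\varepsilon u$ give elements of $\mathcal A$ converging to $(A,B)$, and $\mathcal O[A']\neq0$ for small $\varepsilon\neq0$.
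\end{proof}

\section{Conclusions}

For every accelerating exponent, a spacetime with a power-law end is determined by a metric and a divergence-free tensor at infinity. Every such pair occurs, and the correspondence is continuous in both directions. The arithmetic of the exponent affects only the powers in the expansion and the regularity of the conformal boundary. In four dimensions, stability of a smooth boundary singles out exactly the exponents of~\cite{HR}.

We have worked with closed slices and have not formulated a spatially localized version, as Ringstr\"om does for his stability theorem. Theorem~\ref{T2} is a statement in the smooth topology, and we have not determined the optimal Sobolev spaces. The method does not apply to non-accelerating expansion, where the conformal time to future infinity is infinite.

\appendix
\numberwithin{equation}{section}

\section{Gaussian coordinates at infinity}\label{appA}

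\begin{lemma}\label{NF}
Consider a power-law end, with $\eta\le1$ in~\eqref{end}.
\begin{itemize}
\item[(a)] At late times there is a change of coordinates
\[
t'=t+\chi^\infty(x)+O(e^{-\eta t})\,,\qquad x'=x+O(e^{-\eta t})
\]
which brings the end to normal form, with $A=e^{-2\chi^\infty}h^\infty$.
\item[(b)] If $\chi^\infty=0$ and if $g_{00}+1$ and $g_{0i}$ are $O(e^{-\infty t})$, this change differs from the identity by $O(e^{-\infty t})$.
\item[(c)] Two normal forms of the same development have the same time function at late times. Their spatial coordinates differ by a time-independent diffeomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We seek $t'=t+u$ with $|\dd t'|^2_g=-1$. By~\eqref{end},
\[
g^{00}=-1+O(e^{-\eta t})\,,\qquad g^{0i}=O(e^{-(1+\eta)t})\,,\qquad g^{ij}=O(e^{-2t})\,.
\]
Solve the quadratic equation for the root $\dot u$ near zero. This gives
\[
\dot u+H(t,x,\partial_xu)=0\,,
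\]
where $H(t,x,\xi)$ and all its derivatives are $O(e^{-\eta t})$ for $|\xi|\le1+\max|\partial\chi^\infty|$ and large $t$. The characteristic equations are
\begin{equation}\label{char}
\dot x=\partial_\xi H\,,\qquad\dot\xi=-\partial_xH\,,\qquad \dot z=\xi\cdot\partial_\xi H-H\,.
\end{equation}
Their right-hand sides are integrable in time, with all derivatives. A contraction argument gives, for each $x'\in\Sigma$, a unique solution on a fixed late interval with
\[
(x,\xi,z)=\bigl(x',\partial\chi^\infty(x'),\chi^\infty(x')\bigr)+O(e^{-\eta t})\,.
\]
Differentiating~\eqref{char} shows that this estimate includes derivatives in $x'$. In particular $x'\mapsto x$ is a diffeomorphism for large $t$.

The one-form $\partial_{x'}z-\xi\cdot\partial_{x'}x$ is conserved by~\eqref{char} and tends to zero, so it vanishes. Therefore $u(t,x)=z$ satisfies $\partial_xu=\xi$ and solves the eikonal equation. The curves $x'=\mathrm{const}$ are the gradient lines of $t'$, so $g$ is Gaussian in the coordinates $(t',x')$. Substitution in~\eqref{end} gives
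\[
e^{-2t'}g_{i'j'}=e^{-2\chi^\infty}h^\infty_{ij}+O(e^{-\eta t'})\,,\qquad \psi=t'+O(e^{-\eta t'})\,.
\]
The late level sets of $t'$ are spacelike graphs over $\Sigma$, and hence Cauchy hypersurfaces.

(b) In this case $H=1-(1+g^{ij}\xi_i\xi_j)^{1/2}+O(e^{-\infty t})$. The right-hand sides of~\eqref{char} are bounded by $Ce^{-2t}|\xi|+O(e^{-\infty t})$, and $\xi\to0$. By Gronwall's inequality, $\xi$, $x-x'$ and $z$ decay faster than any exponential. All their derivatives are bounded, so by interpolation these decay in the same way.

(c) Let $t$ and $t'$ be the two time functions. The intersection of their domains is a future set. The fields $\partial_t$ and $\partial_{t'}$ are future unit timelike vectors for $g$, so $\partial_tt'=-g(\partial_t,\partial_{t'})\geq1$. Thus $t'-t$ is nondecreasing along the $t$-lines. It tends to zero along them, because $t-\psi$ and $t'-\psi$ do. Hence $t'\le t$, and by symmetry $t'=t$. The gradient lines then agree as well.
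\end{proof}

\section{Steep negative potentials}\label{appB}

The ekpyrotic range is $V_0<0$, $\lambda^2>4n/(n-1)$. Beyer, Garfinkle, Isenberg and Oliynyk~\cite{BGIO} proved that the flat homogeneous isotropic singularity on the torus is stable throughout this range. Our arguments add a classification by data on the singularity, on any closed manifold.

Under~\eqref{param} this range corresponds to $-n<d<1-n$, that is, to $0<N<1$. Then $a<-1$, and the normalization $V_0=N(N-1)/2$ has the correct sign. We keep the definitions~\eqref{conf} and~\eqref{end}. An end now describes a big crunch, or a big bang if the time orientation is reversed.

\begin{theorem}
In the ekpyrotic range, Theorem~\ref{T2} and all assertions of Theorem~\ref{T1} except geodesic completeness hold. No logarithms occur. Causal curves in an end have uniformly bounded length, and $\tilde R\to-\infty$ uniformly as $t\to\infty$.
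\end{theorem}

\begin{proof}
The sign of $d$ was used only in the proof of geodesic completeness. The other arguments need only $N>0$, $N\ne1$ and $d\neq0$. In particular, the weights in the energy $\mathcal E$ are positive whatever the sign of $d$. There are no logarithms because $N$ is not an integer.

In normal form, the length of a causal curve is at most $C\int_T^\infty e^{at}\dd t<\infty$. The trace of~\eqref{Esf} gives
\[
\tilde R=(N-1)\,e^{-2a\psi}\Bigl(\frac{n+1}{n-1}N-a+O(e^{-\eta t})\Bigr)\,,
\]
which tends to $-\infty$ because $a<0$ and $0<N<1$.
\end{proof}

\end{document}
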